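\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}
\newtheorem{ex}{Example}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{Necessary and sufficient conditions for the Kuga-Satake construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

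Let $H$ be a polarized Hodge structure of weight $2$. When $h^{2,0}=1$, Kuga and Satake \cite{KS} use the Clifford algebra of $H$ to produce an abelian variety $A$ and an embedding of Hodge structures
$$H\hookrightarrow \End(H_1(A,\Q)).$$
For arbitrary $h^{2,0}$, let us call any abelian variety admitting such an embedding a {\it Kuga-Satake variety} for $H$. There is one exactly when $H$ occurs in the second cohomology group of some abelian variety. Deligne \cite{DeK3} showed that this can fail even when $H$ has geometric origin.

In \cite{Vo}, Voisin extended the construction to nontrivial Hodge structures $H$ which are themselves rings. Her main theorem has three hypotheses: the product is a morphism of Hodge structures; the adjoint of multiplication by $a$ is multiplication by $t(a)$, for an involution $t$ of $H$; and the $t$-invariant part of the center is $\Z$. It provides a unique weight $1$ Hodge structure on $H$ for which left multiplication $H\to\End(H)$ is a morphism, and this structure is polarizable. She also obtains existence when the $t$-invariant part of the center of $H_\Q$ is any number field. The involution is used throughout, and it forces $H_\Q$ to be semisimple.

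Other positive results concern particular Hodge groups. They include van Geemen's half twists \cite{vG} and Abdulali's work on Hodge structures of CM type and on the groups $SU(p,1)$ \cite{AbCM}, \cite{AbSU}. Abdulali also found an effective Tate twist of a Hodge structure of an abelian variety which occurs in the cohomology of no abelian variety \cite{AbIII}. The representations which can arise in weight $1$ were listed by Satake \cite{Sa} and Deligne \cite{DeSh}, and Han and Robles \cite{HR} list the real Hodge representations of weight $2$ with $h^{2,0}\leq2$.

Our first result keeps only the first of Voisin's hypotheses, and determines exactly when her conclusion holds. We say that a $\Q$-algebra {\it contains a CM algebra} if it has a subalgebra, with the same unit, which is a product of CM fields.

\begin{theo}\label{ring}
Let $H$ be a polarizable integral Hodge structure of weight $2$, with an associative unital product which is a morphism of Hodge structures of bidegree $(-1,-1)$. The lattice $H$ carries a polarizable Hodge structure of weight $1$ for which left multiplication $H\to\End(H)$ is a morphism if and only if the following conditions hold:
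\begin{enumerate}
\item Every primitive idempotent $f$ of the algebra $H^{1,1}$ satisfies $H^{2,0}f=0$ or $H^{0,2}f=0$.
\item Every simple quotient algebra of $H_\Q$ which is purely of type $(1,1)$ contains a CM algebra.
\end{enumerate}
The first condition is automatic if $H_\Q$ is semisimple.

When this structure exists, it is unique if and only if no $f$ satisfies both equalities in 1, and there is an idempotent $e\in H_\CC$ such that $ex-xe=\frac{p-q}{2}x$ for all $x\in H^{p,q}$ and all $p,q$.
\end{theo}

We prove the existence criterion in every even weight (Theorem \ref{allweights}).

Our second result dispenses with the ring structure. To do so, we extend the step of the Kuga-Satake construction which is not generalized in \cite{Vo}, namely the formation of the Clifford algebra. For a rational Hodge structure $H$ of weight $2$, let $\mathcal R_2\subset H^{\otimes2}$ and $\mathcal R_3\subset H^{\otimes 3}$ be the smallest rational sub-Hodge structures whose complexifications contain
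$$H^{2,0}\otimes H^{2,0}\qquad\mbox{and}\qquad H^{2,0}\otimes H^{1,1}\otimes H^{2,0}$$
respectively. Let $\Cl(H)$ be the quotient of the tensor algebra of $H$ by the ideal generated by $\mathcal R_2$ and $\mathcal R_3$. For a very general $H$ with $h^{2,0}=1$, this is the homogenized Clifford algebra.

\begin{theo}\label{main}
For a polarizable rational Hodge structure $H$ of weight $2$, the following are equivalent:
\begin{enumerate}
\item[(a)] $H$ has a Kuga-Satake variety.
\item[(b)] For some polarized Hodge structure $M$, of any weight, $H$ embeds in $\End(M)$ as a sub-Hodge structure which is stable under adjunction and satisfies
$$H^{2,0}H^{2,0}=0,\qquad H^{2,0}H^{1,1}H^{2,0}=0.$$
\item[(c)] For every nonzero $\eta\in H^{2,0}$, the product $\eta\,\ov\eta\,\eta\,\ov\eta\,\eta$ is nonzero in $\Cl(H)_\CC$.
\end{enumerate}
\end{theo}

Voisin's rings satisfy (b) with $M=H$, but (b) does not require $H$ to be closed under multiplication. Condition (c) involves no auxiliary object: it decides the question inside $H^{\otimes5}$. Both conditions are sharp, in that the theorem becomes false if the cubic relation is omitted from (b), or if four factors are used in (c) instead of five. The proof also classifies, in terms of Hodge groups and highest weights, all the Hodge structures which have a Kuga-Satake variety (Theorem \ref{list}). All these statements concern Hodge structures only; we do not address the algebraicity of the resulting correspondences.

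Theorem \ref{ring} is proved in section \ref{sec1}. Section \ref{sec2} compares it with earlier constructions and proves the implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c). In section \ref{sec3} we prove (c) $\Rightarrow$ (a), by embedding $H$ in a ring to which Theorem \ref{ring} applies, and we give the example which shows sharpness.

\section{The case of Hodge algebras\label{sec1}}

A Hodge structure on a lattice is the same as one on its rational span, so we work over $\Q$. We describe a Hodge structure $V$ by its {\it grading operator} $D$, which acts on $V^{p,q}$ by $(p-q)/2$ and satisfies $\ov D=-D$. Tate twists are suppressed, so that a morphism is a rational map commuting with the grading operators. ``Of weight $n$'' includes effectivity: the eigenvalues of $D$ belong to $\{-n/2,-n/2+1,\ldots,n/2\}$. The {\it width} of a semisimple operator with rational eigenvalues is the difference between its largest and smallest eigenvalue.

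The Hodge group $G$ of $V$ is the smallest $\Q$-subgroup of $GL(V)$ whose complexified Lie algebra contains $D$. It is connected. Let $C=\exp(\pi iD)$ be the Weil operator. We use Deligne's criterion \cite[\S2]{DeK3}: {\it if $V$ is polarizable, then $G$ is reductive and conjugation by $C$ is a Cartan involution of $G_\R$. Conversely, $V$ is polarizable if $G$ lies in a connected reductive $\Q$-subgroup of $GL(V)$ on which conjugation by $C$ is a Cartan involution.}

Let $B$ be a finite-dimensional $\Q$-algebra. Call $\gamma\in B_\CC$ {\it special} if it is semisimple with rational eigenvalues, and if its conjugates $\tau\gamma$, $\tau\in\Aut(\CC)$, commute with each other and satisfy $\ov{\tau\gamma}=-\tau\gamma$. Equivalently, $\gamma$ is a rational multiple of the derivative of a cocharacter of a $\Q$-torus $T\subset B^\times$ with $T(\R)$ compact. Indeed, one takes for $T$ the torus generated by the conjugates of $\gamma$, and compactness means that complex conjugation acts by $-1$ on the cocharacters. The following lemma is standard; part i) is Mumford's construction of CM points \cite{Mu}.

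\begin{lemm}\label{special}
i) Let $V$ be polarizable. Then $D$ lies in the complexified Lie algebra of a compact maximal torus of $G_\R$, and $gDg^{-1}$ is special for some $g\in G(\R)$.

ii) Let $B$ be a simple $\Q$-algebra. If some special element of $B_\CC$ is invertible in one simple factor of $B_\CC$, then $B$ contains a CM algebra. If $B$ contains a CM algebra, there is a special $\gamma\in B_\CC$ with $\gamma^2=1/4$.
\end{lemm}
{\bf Proof.} i) A maximal torus of $G_\R$ containing the circle $\exp(i\R D)$ is fixed pointwise by the Cartan involution, hence compact. It is the centralizer of a regular element of the Lie algebra. The centralizer of a nearby rational element is a $\Q$-torus, conjugate to the first one under $G(\R)$.

ii) Let $\gamma$ be the given element. Together with $1$, its conjugates generate $E_\CC$ for a commutative semisimple subalgebra $E\subset B$. A homomorphism $\chi:E\to\CC$ is determined by the rational-valued function $\tau\mapsto\chi(\tau\gamma)$. The group $\Aut(\CC)$ acts on these functions by translation, and complex conjugation changes their sign. So the action of complex conjugation on $\Hom(E,\CC)$ commutes with that of $\Aut(\CC)$.

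If $\chi=\ov\chi$, its function is zero. The corresponding primitive idempotent of $E_\CC$ is then rational and is killed by $\gamma$. This is impossible, because a nonzero element of $B$ has a nonzero component in every simple factor of $B_\CC$. Hence $E$ is a product of CM fields. For the converse, let $\gamma$ be $1/2$ on a CM type and $-1/2$ on its conjugate.
\cqfd

Let now $H$ be a {\it Hodge algebra of weight $2n$}, that is, a polarizable Hodge structure of weight $2n$ with an associative unital product which is a morphism of bidegree $(-n,-n)$. Thus $D$ is a derivation, and $G$ acts by automorphisms of the algebra. We write $l_a$ and $r_a$ for left and right multiplication by $a$. A second Hodge structure on $H$, with grading operator $\delta$, is called {\it compatible} if $a\mapsto l_a$ is a morphism from $(H,D)$ to $\End(H,\delta)$, that is, if
\begin{equation}\label{leibniz}
\delta(ax)=D(a)x+a\,\delta(x).
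\end{equation}
For a nonzero idempotent $f\in H^{n,n}$, let $w(f)$ be the width of $D$ on $H_\CC f$.

\begin{theo}\label{allweights}
A Hodge algebra $H$ of weight $2n$ has a compatible polarizable Hodge structure of weight $n$ if and only if
\begin{enumerate}
\item $w(f)\leq n$ for every primitive idempotent $f$ of $H^{n,n}$, and
\item $n$ is even, or every simple quotient of $H$ contains a CM algebra.
\end{enumerate}
\end{theo}

Let $J$ be the radical of $H$. By Mostow's theorem \cite{Mo}, a completely reducible group of automorphisms of a finite-dimensional associative algebra in characteristic $0$ preserves a semisimple subalgebra complementary to the radical. We therefore have a $G$-stable decomposition
$$H=S\oplus J,\qquad S_\CC=\prod_\sigma\End(L_\sigma).$$
Being connected, $G$ acts trivially on the center of $S$. In particular, the simple quotients of $H$, which are the simple factors of $S$, are Hodge algebras.

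It is classical that a grading of a matrix algebra comes from a grading of the underlying vector space, unique up to a shift; see \cite[\S1]{DeFin} for its use in Hodge theory. Thus $D=\ad u_\sigma$ on $\End(L_\sigma)$, where $u_\sigma$ is semisimple, its eigenvalues differ by integers, and it is unique up to adding a scalar. The modules
$$P_\sigma=H_\CC\otimes_{S_\CC}L_\sigma$$
are the indecomposable projective left $H_\CC$-modules, and they are graded by $D\otimes1+1\otimes u_\sigma$. We fix the scalar by requiring the extreme eigenvalues on $P_\sigma$ to be opposite, say $\pm w_\sigma/2$. Then $w_\sigma$ is an integer, and the eigenvalues of $u_\sigma$ lie in $w_\sigma/2+\Z$. Put $u=u(D)=(u_\sigma)\in S_\CC$.

Every idempotent of $H^{n,n}=S^{n,n}\oplus J^{n,n}$ is conjugate in this algebra to its component in $S^{n,n}$. A primitive idempotent $f$ of $S^{n,n}$ is a rank $1$ projector of some $L_\sigma$ commuting with $u_\sigma$, and then $H_\CC f\cong P_\sigma$ up to a shift of the grading. Hence condition 1 says that
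\begin{equation}\label{widths}
w_\sigma\leq n\quad\mbox{for all }\sigma.
\end{equation}

The same recipe defines $u(D_1)$ for every derivation $D_1$ obtained from $D$ by the actions of $G(\CC)$ and $\Aut(\CC)$. By uniqueness, $D_1\mapsto u(D_1)$ commutes with both actions, and $u(-D_1)=-u(D_1)$. In particular $\ov u=-u$.

\begin{lemm}\label{uspecial}
If $g\in G(\R)$ and $D_1=gDg^{-1}$ is special, then $u(D_1)=gu$ is special. A simple factor of $S$ for which one of the $w_\sigma$ is odd contains a CM algebra.
\end{lemm}
{\bf Proof.} The conjugates $u(\tau D_1)$ of $u(D_1)$ change sign under complex conjugation, since the $\tau D_1$ do. The one-parameter group generated by $\tau'D_1$ fixes $\tau D_1$, so it fixes $u(\tau D_1)$. This means that $[u(\tau'D_1),u(\tau D_1)]=0$, and proves the first assertion. If $w_\sigma$ is odd, $gu_\sigma$ is invertible, so the second follows from Lemma \ref{special}.
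\cqfd

\begin{prop}\label{nec}
The conditions of Theorem \ref{allweights} are necessary.
\end{prop}
{\bf Proof.} Let $\delta$ be compatible and polarizable of weight $n$. By (\ref{leibniz}), $\delta$ commutes with $l_u$, the semisimple operator $\delta-l_u$ commutes with the left action of $S_\CC$, and $\delta$ preserves every $D$-stable two-sided ideal. So $J_\CC$ has a complement $V_0$ which is stable under $S_\CC$ and $\delta$. As a module, $V_0\cong S_\CC$. As a graded module it is a sum of shifted copies of the $L_\sigma$, each of which occurs. The graded map $H_\CC\otimes_{S_\CC}V_0\to(H_\CC,\delta)$ is onto by Nakayama's lemma, hence bijective by dimension. This gives (\ref{widths}).

Suppose $n$ is odd, and let $B$ be a simple quotient of $H$. By Lemma \ref{uspecial}, we may assume that all the $w_\sigma$ belonging to $B$ are even. The Hodge group of $(H,\delta)$ acts by conjugation on the sub-Hodge structure $l_H\subset\End(H)$, and this maps it onto $G$. Conjugating by a real point of this group, we may assume that $\delta$ and $D$ are special; (\ref{leibniz}) still holds, and $u$ is now special too. On $B_\CC$, the operator $\delta-l_u$ commutes with left multiplications, so
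$$\delta=l_u+r_\gamma,\qquad\gamma\in B_\CC.$$
As left and right multiplications commute, and $\delta$ and $u$ are special, $\gamma$ is special. Its eigenvalues lie in $1/2+\Z$, so Lemma \ref{special} ii) applies.
\cqfd

\begin{prop}\label{suff}
The conditions of Theorem \ref{allweights} are sufficient.
\end{prop}
{\bf Proof.} Let $z\in S_\CC$ be the central idempotent supported on the $\sigma$ with $w_\sigma\not\equiv n\pmod 2$. Every simple factor of $S$ on which $z$ is nonzero contains a CM algebra: this is the hypothesis if $n$ is odd, and Lemma \ref{uspecial} if $n$ is even. Choose a special $\gamma\in S_\CC$ with $\gamma^2=1/4$ on these factors and $\gamma=0$ on the others. On $S_\CC$, set
\begin{equation}\label{delta}
\delta_S=l_u+r_{z\gamma}.
\end{equation}
This operator satisfies (\ref{leibniz}), and it is semisimple with eigenvalues in $n/2+\Z$.

We show that it defines a polarizable Hodge structure. Write $u=u_0+c$, with $u_0\in[S,S]_\CC$ and $c$ central, and take $g$ as in Lemma \ref{uspecial}. Since $c$ is also the central component of $gu$, it is special. We have $z=\phi(u)$ for an even polynomial $\phi$ with rational coefficients. Hence $z=gz=\phi(gu)$, and all the conjugates of $z$ are real. It follows that $c+z\gamma$ is special. Let $T\subset S^\times$ be the corresponding torus. We have
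$$\delta_S=l_{u_0}+r_{c+z\gamma},\qquad\ov{\delta_S}=-\delta_S.$$
The derived group of $S^\times$ maps onto $\Aut(S)^0$ by an isogeny. Let $\widetilde G$ be the identity component of the inverse image of the image of $G$. Its complexified Lie algebra contains $u_0$. Cartan involutions pass to quotients and through isogenies, so conjugation by $\exp(\pi iu_0)$ is a Cartan involution of $\widetilde G_\R$. As $T(\R)$ is compact, conjugation by $\exp(\pi i\delta_S)$ is a Cartan involution of the group $l_{\widetilde G}\,r_T\subset GL(S)$. Deligne's criterion now applies.

By (\ref{leibniz}), the kernel of
$$(H,D)\otimes_\Q(S,\delta_S)\to H\otimes_SS=H$$
is a sub-Hodge structure. The quotient is a compatible polarizable Hodge structure $\delta$ on $H$. Its complexification is a sum of copies of the $P_\sigma$, unshifted if $w_\sigma\equiv n\pmod 2$, and shifted by $\pm1/2$ otherwise. In the second case (\ref{widths}) gives $w_\sigma\leq n-1$. So all the eigenvalues of $\delta$ lie in $[-n/2,n/2]$.
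\cqfd

This proves Theorem \ref{allweights}.

\begin{coro}\label{semisimple}
Condition 1 of Theorem \ref{allweights} holds if $H$ is semisimple. When it holds, condition 2 need only be checked for the simple quotients $B$ with $B^{2n,0}=0$.
\end{coro}
{\bf Proof.} The width of $u_\sigma$ on $L_\sigma$ is the largest eigenvalue of $D$ on $\End(L_\sigma)$. If $J=0$, then $P_\sigma=L_\sigma$, whence (\ref{widths}). If $B^{2n,0}\neq0$, some $L_\sigma$ belonging to $B$ has width $n$. Then $w_\sigma=n$ by (\ref{widths}), and Lemma \ref{uspecial} applies if $n$ is odd.
\cqfd

\noindent{\bf Proof of Theorem \ref{ring}.} For $n=1$, the inequality $w(f)\leq1$ means that $H^{2,0}f=0$ or $H^{0,2}f=0$. So only the last assertion remains. It states that $\delta$ is unique if and only if all $w_\sigma$ equal $1$ and $D=\ad e$ for an idempotent $e$.

Suppose that $\delta$ is unique. Then $z=0$, since otherwise we could replace $\gamma$ by $-\gamma$ in (\ref{delta}). Thus all $w_\sigma$ equal $1$. For a unit $a$ of $H$, the structure $r_a\delta r_a^{-1}$ is compatible and polarizable, so it equals $\delta$. The units span $H$, so $\delta$ commutes with all right multiplications. As $\delta^2=1/4$, we get $\delta=l_{e-1/2}$ with $e$ idempotent, and (\ref{leibniz}) gives $D=\ad e$.

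Conversely, assume the two conditions and let $\delta$ be compatible of weight $1$. Then $\delta=l_{e-1/2}+r_y$ for some $y$, and $r_y$ is semisimple. Its eigenspace for an eigenvalue $s$ is a nonzero projective left module, and so contains some $P_\sigma$. As $w_\sigma=1$, the space $H^{2,0}+H^{0,2}=[e,H_\CC]$ acts nontrivially on $P_\sigma$. Hence $e$ has both eigenvalues $0$ and $1$ there, and both $s-1/2$ and $s+1/2$ are eigenvalues of $\delta$. So $s=0$, and $y=0$.
\cqfd

\section{Examples, the Clifford algebra\label{sec2}}
\subsection{Examples of Hodge algebras}

\begin{ex}{\rm
Under Voisin's hypothesis on $t$, the operators $l_a$, $a\in H_\CC$, form an algebra closed under adjunction for the Hodge metric. So $H$ is semisimple, and its real central idempotents are $t$-invariant. Her hypothesis on the center then makes $H_\R$ simple. Now Theorem \ref{ring} gives existence for every simple Hodge algebra with $H^{2,0}\neq0$, and uniqueness exactly when $D$ is nonzero on each simple factor of $H_\CC$. This contains both theorems of \cite{Vo}. Here the center can be any number field, whereas an involution forces it to be totally real or CM.}
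\end{ex}

\begin{ex}{\rm
Let a CM field $F$ act on a polarizable Hodge structure $N$ of weight $2$, and consider the triangular algebra
$$H=\begin{pmatrix}F&N\\0&F\end{pmatrix},$$
with diagonal of type $(1,1)$. Here $H^{2,0}$ lies in the radical. Condition 2 of Theorem \ref{ring} holds, and condition 1 says that no eigenspace of $F$ in $N_\CC$ meets both $N^{2,0}$ and $N^{0,2}$. This is van Geemen's condition for $N$ to have a half twist of weight $1$ with respect to some CM type \cite{vG}.}
\end{ex}

\begin{ex}{\rm
The two conditions of Theorem \ref{ring} are independent. If $N^{2,0}\neq0$, the algebra $\Q(i)\otimes(\Q\oplus N)$ with $N\cdot N=0$ satisfies 2 but not 1. The product of any semisimple Hodge algebra with $\Q$ satisfies 1 but not 2.}
\end{ex}

\subsection{The algebra $\Cl(H)$}

Suppose that $h^{2,0}=1$, that $\dim H\geq3$, and that the Hodge group is $SO(H)$. Then $\mathcal R_2$ is the space of traceless symmetric tensors. Modulo $\mathcal R_2$, we have $h^2=\langle h,h\rangle s$ for a central element $s$ of degree $2$. Orthogonal vectors anticommute, so the cubic relations follow from the quadratic ones. Setting $s=-1$ in $\Cl(H)$ gives the usual Clifford algebra.

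We return to an arbitrary polarizable $H$ of weight $2$.

\begin{prop}\label{easy}
In Theorem \ref{main}, (a) implies (b), and (b) implies (c).
\end{prop}
{\bf Proof.} Let $H\subset\End(M)$ be a sub-Hodge structure, with $M$ polarized. The adjunction $t$ is an automorphism of the Hodge structure $\End(M)$. So
\begin{equation}\label{double}
\rho(x)=\begin{pmatrix}0&t(x)\\ x&0\end{pmatrix}
\end{equation}
defines an injective morphism from $H$ to the self-adjoint elements of $\End(M\oplus M)$. If $M$ has weight $1$, the two relations in (b) hold for reasons of type. This proves the first implication.

Assume (b). Since $t$ preserves $H$, the two relations are also satisfied by $\rho(H)$. The kernels of the product maps $H^{\otimes k}\to\End(M\oplus M)$ are sub-Hodge structures, so they contain $\mathcal R_k$ for $k=2,3$. Thus $\rho$ extends to $\Cl(H)$. For $0\neq\eta\in H^{2,0}$, the operator $a=\rho(\eta)$ anticommutes with the Weil operator, so its adjoint for the Hodge metric is $a^*=-\rho(\ov\eta)$. As $aa^*$ is Hermitian and nonzero, $(aa^*)^3\neq0$. This gives (c).
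\cqfd

\section{The general case\label{sec3}}

It remains to prove that (c) implies (a). A sub-Hodge structure $H'\subset H$ gives a homomorphism $\Cl(H')\to\Cl(H)$, so (c) passes to $H'$. Property (a) is stable under direct sums, and it holds for Hodge structures of type $(1,1)$. We may therefore assume that $H$ is a simple Hodge structure with $H^{2,0}\neq0$.

Write the complexified Lie algebra of its Hodge group $G$ as
$$\mathfrak g=\mathfrak z\oplus\bigoplus_i\mathfrak g_i,$$
with $\mathfrak z$ central and the $\mathfrak g_i$ simple. Let $\mathfrak t\ni D$ be the Cartan subalgebra given by a compact maximal torus as in Lemma \ref{special}, and choose positive roots for which $D$ is dominant. Let $\M$ be the set of elements of $\mathfrak t$ which are conjugate under $G(\CC)$ to some $\tau D$, $\tau\in\Aut(\CC)$. It is stable under the Weyl group and under $\mu\mapsto-\mu$, and the roots take integer values on it. We write $\mu_i$ for the component of $\mu$ in $\mathfrak g_i$.

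The factors in which all $\mu\in\M$ have zero component form an $\Aut(\CC)$-stable set, which is empty by the minimality of $G$. By invariance under the Weyl group, every root is therefore nonzero on some element of $\M$.

Call $\xi\in\mathfrak t^*$ {\it small} if $|\xi(\mu)|\leq1$ for all $\mu\in\M$. A $\mathfrak t$-module is small if all its weights are. A rational representation of $G$ carries a polarizable Hodge structure with integer eigenvalues of $D$. These eigenvalues lie in $\{-1,0,1\}$ if and only if the complexified representation is small. In particular, if $\Cl_k$ denotes the part of degree $k$ of $\Cl(H)_\CC$, the definition of $\Cl(H)$ shows that
\begin{equation}\label{small}
H_\CC,\ \Cl_2\mbox{ and }\Cl_3\mbox{ are small.}
\end{equation}

Fix an irreducible $\mathfrak g$-submodule $U\subset H_\CC$ with $U\cap H^{2,0}\neq0$. Let $\lambda\in\mathfrak t^*$ be its highest weight and $v$ a highest weight vector. Then $v\in H^{2,0}$. Since the torus is compact, $\ov v$ is a lowest weight vector, of weight $-\lambda$.

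Let $I$ be the set of $i$ for which $\mathfrak g_i$ acts nontrivially on $U$. Then $U=\bigotimes_{i\in I}U_i$, with $\mathfrak z$ acting by a character. Let $\lambda_i$ be the highest weight of $U_i$, and $w_i(\mu)$ the width of $\mu_i$ on $U_i$. For $\mu\in\M$,
\begin{equation}\label{sum}
\sum_{i\in I}w_i(\mu)\leq2.
\end{equation}
Call $i\in I$ {\it thick} if $w_i(\mu)=2$ for some $\mu\in\M$, and {\it thin} otherwise. Let $\Gamma$ be the graph on $I$ in which distinct $i$ and $j$ are joined if some $\mu\in\M$ has $\mu_i\neq0$ and $\mu_j\neq0$.

\begin{theo}\label{list}
The following are equivalent:
\begin{enumerate}
\item[(a)] $H$ has a Kuga-Satake variety.
\item[(c$'$)] $v\,\ov v\,v\,\ov v\,v\neq0$ in $\Cl_5$.
\item[(d)] The graph $\Gamma$ is bipartite, and every thick vertex $i$ is isolated and of one of the following kinds:
\begin{enumerate}
\item[1.] $\lambda_i$ is a sum of two fundamental weights.
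\item[2.] $\mathfrak g_i=\mathfrak{so}(V)$, $U_i=\bigwedge^kV$ with $1\leq k\leq(\dim V-3)/2$, and every nonzero $\mu_i$ has eigenvalues $1,0,\ldots,0,-1$ on $V$.
\item[3.] $\mathfrak g_i=\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$, $U_i$ is the nontrivial constituent of $\bigwedge^2V$, and every nonzero $\mu_i$ has eigenvalues $\pm1/2$ on $V$.
\item[4.] $\mathfrak g_i=\mathfrak{sl}(V)$, $U_i=\bigwedge^2V$, every nonzero $\mu_i$ has width $1$ on $V$, and $\lambda+\alpha$ is small, where $\alpha$ is the simple root such that $\lambda_i+\alpha$ is the highest weight of $\Sym^2V$.
\end{enumerate}
\end{enumerate}
\end{theo}

Proposition \ref{easy} gives (a) $\Rightarrow$ (c) $\Rightarrow$ (c$'$). So Theorems \ref{main} and \ref{list} will both follow from (c$'$) $\Rightarrow$ (d) $\Rightarrow$ (a).

The width of a dominant $\mu$ on the irreducible module of highest weight $\xi$ is $(\xi+\xi^*)(\mu)$, where $\xi^*$ is the highest weight of the dual. It is additive in $\xi$, and a nonzero $\mu_i$ has width at least $1$ on each fundamental module of $\mathfrak g_i$. By (\ref{sum}), if $\lambda_i$ is not fundamental, then $i$ is thick of kind 1, and every nonzero $\mu_i$ has width $1$ on the two fundamental modules concerned.

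We begin with the construction of the abelian variety.

\begin{prop}\label{construct}
Condition (d) implies (a).
\end{prop}
{\bf Proof.} For a thick $i$, there are irreducible $\mathfrak g_i$-modules $P_i$ and $Q_i$, on which every nonzero $\mu_i$ has width $1$, such that $U_i\subset P_i\otimes Q_i$. We take the two fundamental modules in kind 1, suitable spin or half-spin modules in kind 2, and $P_i=Q_i=V$ in kinds 3 and 4. Split the thin vertices into two sets $I'$ and $I''$, neither of which contains an edge. Put
$$P=\bigotimes_{i\ {\rm thick}}P_i\otimes\bigotimes_{i\in I'}U_i,\qquad Q=\bigotimes_{i\ {\rm thick}}Q_i\otimes\bigotimes_{i\in I''}U_i.$$
Let $\mathfrak z$ act on $P$ as it does on $U$, and trivially on $Q$. Then $U\subset P\otimes Q$, and every $\mu\in\M$ has width at most $1$ on $P$ and on $Q$.

The module $P\otimes Q$ is small. Indeed, $\mu$ has the same extreme eigenvalues on $P\otimes Q$ as on $U$, unless $\mu_i\neq0$ for some $i$ of kind 4. In that case $\mu_j=0$ for all other $j\in I$, as $i$ is isolated. Since $V\otimes V=\bigwedge^2V\oplus\Sym^2V$, the eigenvalues of $\mu$ on $P\otimes Q$ are then those on the irreducible modules of highest weights $\lambda$ and $\lambda+\alpha$. Both are small, because the small weights form a convex set stable under the Weyl group. It follows that the algebra
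$$\End(P\oplus Q^\vee)=\End(P)\oplus\End(Q^\vee)\oplus(P\otimes Q)\oplus(P\otimes Q)^\vee$$
is a small module containing $U$.

The product of the connected center of $G_\CC$ with the simply connected cover of its derived group acts on $P$ and $Q$. An element of the kernel of its map to $G_\CC$ acts on $P$ and $Q$ by scalars. These are inverse to each other, because the element acts trivially on $U$. So $G_\CC$ itself acts on $\End(P\oplus Q^\vee)$. This action is defined over a number field $K\subset\CC$, and gives an action of $G$ on the simple $\Q$-algebra $B=M_N(K)$, where $N=\dim P+\dim Q$.

The factors of $B\otimes_\Q\CC$ are the conjugates of $\End(P\oplus Q^\vee)$ under $\Aut(\CC)$. They are all small, by the definition of $\M$. So $B$ is a Hodge algebra of weight $2$. As $U$ occurs in $B_\CC$, we have $\Hom_G(H,B)\neq0$, and $H$ embeds in $B$ because it is simple. In particular $B^{2,0}\neq0$. Theorem \ref{ring}, applied to an order of $B$, provides an abelian variety $A$ with $H\subset B\subset\End(H_1(A,\Q))$.
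\cqfd

We now assume (c$'$). We test this condition on reductive subalgebras $\mathfrak l$ with $\mathfrak t\subset\mathfrak l\subset\mathfrak g$. For such an $\mathfrak l$, the vectors $v$ and $\ov v$ generate irreducible $\mathfrak l$-modules $X$ and $X'\cong X^\vee$, with extremal weights $\lambda$ and $-\lambda$. By (c$'$),
$$XX'X\neq0,\qquad XX'XX'X\neq0.$$

\begin{lemm}\label{colour}
Let $\beta_1,\ldots,\beta_m$ be roots whose $\mathfrak{sl}_2$-subalgebras commute pairwise, and such that $\langle\lambda,\beta_k^\vee\rangle=1$ for all $k$. There is a subset $\Lambda\subset\{1,\ldots,m\}$ such that, for all $\mu\in\M$,
$$\sum_{k\in \Lambda}|\beta_k(\mu)|\leq1,\qquad\sum_{k\notin \Lambda}|\beta_k(\mu)|\leq1.$$
\end{lemm}
{\bf Proof.} Take $\mathfrak l=\mathfrak t+\mathfrak{sl}_2^m$, and let $E$ be the standard module of $\mathfrak{sl}_2$, with its symplectic form $\psi$. As $\mathfrak{sl}_2^m$-modules, $X\cong X'\cong E^{\otimes m}$. An irreducible quotient of $XX'X$ is a tensor product of $m$ factors, each equal to $E$ or $\Sym^3E$. By (\ref{small}), $\Sym^3E$ cannot occur, since some $\mu\in\M$ would have width at least $3$ on it. So there is a nonzero $\mathfrak{sl}_2^m$-equivariant map
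$$\phi:X\otimes X'\otimes X\to E^{\otimes m}$$
which factors through the product in $\Cl_3$.

The equivariant maps $E^{\otimes3}\to E$ have the basis
$$\phi'(x,y,z)=\psi(y,z)x,\qquad\phi''(x,y,z)=\psi(x,y)z.$$
Thus $\phi=\sum_\Lambda c_\Lambda\phi_\Lambda$, where $\phi_\Lambda$ is the tensor product of $\phi'$ for $k\in \Lambda$ and of $\phi''$ for $k\notin \Lambda$. Choose $\Lambda$ with $c_\Lambda\neq0$, and a maximal $\Lambda'\supset \Lambda$ with $c_{\Lambda'}\neq0$. Consider the irreducible submodule
$$Y=\bigotimes_{k\in \Lambda'}\Sym^2E\otimes\bigotimes_{k\notin \Lambda'}{\textstyle\bigwedge^2}E\ \subset\ X\otimes X'.$$
Since $\phi''$ vanishes on $\Sym^2E\otimes E$, the restriction of $\phi$ to $Y\otimes X$ is that of $c_{\Lambda'}\phi_{\Lambda'}$, which is nonzero. So $Y$ injects into $\Cl_2$ and is small. The center of $\mathfrak l$ acts trivially on $X\otimes X'$, so all the sums $\sum_{k\in \Lambda'}\pm\beta_k$ are weights of $Y$. This gives the first inequality. The same argument, applied to $X'\otimes X$ and to the complement of $\Lambda$, gives the second.
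\cqfd

In particular there is no {\it triangle}, by which we mean three roots as in the lemma, any two of which are both nonzero on some element of $\M$. The next lemma is the only place where five factors are needed.

\begin{lemm}\label{five}
Let $\beta_1,\beta_2,\beta_3$ be a basis of a closed root subsystem of type $A_3$, with $\beta_2$ the middle node. Assume that the numbers $\langle\lambda,\beta_k^\vee\rangle$ are $0,1,0$, and that the numbers $\beta_k(\mu)$ are $0,1,0$ for some $\mu\in\M$. Then $\lambda+\beta_1$ or $\lambda+\beta_3$ is small.
\end{lemm}
{\bf Proof.} Take $\mathfrak l=\mathfrak t+\mathfrak{sl}_4$. As modules over $\mathfrak{sl}_4=\mathfrak{so}_6$, identify $X$ and $X'$ with $\CC^6$, with an orthonormal basis $e_1,\ldots,e_6$. The element $\mu$ has width $4$ on the traceless symmetric tensors in $X\otimes X'$ and in $X'\otimes X$. These irreducible modules therefore vanish in $\Cl_2$. Hence, in a word in the $e_j$ whose letters are taken alternately in $X$ and $X'$, we may use the rules
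$$e_ie_j=-e_je_i\quad(i\neq j),\qquad e_ie_i=e_je_j$$
at any two adjacent positions.

The submodule $\bigwedge^3\CC^6\subset X\otimes X'\otimes X$ is the sum of two irreducible $\mathfrak l$-modules, with extremal weights $\lambda+\beta_1$ and $\lambda+\beta_3$. If neither weight is small, both modules vanish in $\Cl_3$. The first rule then gives $e_ie_je_k=0$ in $XX'X$ for distinct $i,j,k$. But the two rules bring any word of length five, up to sign, to one of the forms
$$e_ie_je_ke_le_m,\qquad e_ie_je_ke_le_l,\qquad e_ie_je_ke_je_k,$$
with $i,j,k$ distinct. So $XX'XX'X=0$, a contradiction.
\cqfd

Consider a closed root subsystem of type $D_4$, with roots $\pm\varepsilon_j\pm\varepsilon_k$, and identify its weights with its coweights. There are three orbits of minuscule weights: $\Omega_0=\{\pm\varepsilon_j\}$, and the sets $\Omega_+$ and $\Omega_-$ of vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even, respectively odd, number of minus signs. Triality permutes them arbitrarily. We say that an orbit {\it occurs} if it is contained in the projection of $\M$ to the span of the subsystem.

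\begin{coro}\label{D4}
i) If $\lambda$ restricts to a root of the subsystem, the three orbits do not all occur.

ii) If $\lambda$ restricts to an element of an orbit which occurs, no other orbit occurs.
\end{coro}
{\bf Proof.} i) We may assume that $\lambda$ restricts to $\varepsilon_1+\varepsilon_2$. The roots $\varepsilon_1+\varepsilon_3$, $\varepsilon_1-\varepsilon_3$, $\varepsilon_2+\varepsilon_4$ take the values $(1,1,0)$ on $\varepsilon_1$, the values $(1,0,1)$ on $\frac12(1,1,1,1)$, and the values $(0,1,1)$ on $\frac12(1,1,-1,1)$. If all orbits occurred, they would form a triangle.

ii) Otherwise we may assume that $\lambda$ restricts to $\varepsilon_1$ and that $\Omega_0$ and $\Omega_+$ occur. Lemma \ref{five} applies to $\varepsilon_2-\varepsilon_3$, $\varepsilon_1-\varepsilon_2$, $\varepsilon_2+\varepsilon_3$. It gives a small weight $\xi$ restricting to $\varepsilon_1+\varepsilon_2\pm\varepsilon_3$. For either sign, this restriction takes the value $3/2$ on an element of $\Omega_+$. As the Weyl group of $D_4$ contains $-1$, two values of $\xi$ on $\M$ differ by $3$, a contradiction.
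\cqfd

\begin{prop}\label{classify}
Condition (c$'$) implies (d).
\end{prop}
{\bf Proof.} Let $i\in I$, and let $\theta_i$ be the highest root of $\mathfrak g_i$. Let $\mu\in\M$ be dominant, with $\mu_i\neq0$. Comparing $\lambda$ with its reflection in $\theta_i$ gives
\begin{equation}\label{theta}
\langle\lambda,\theta_i^\vee\rangle\,\theta_i(\mu)\leq w_i(\mu)\leq2,
\end{equation}
and both factors on the left are positive integers. If $\theta_i(\mu)=2$, the first factor is $1$, contrary to Lemma \ref{colour} with $m=1$. So $\theta_i(\mu)=1$. Every nonzero $\mu_i$ is thus conjugate to a minuscule fundamental coweight $\omega_p^\vee$, and $\mathfrak g_i$ is classical or of type $E_6$ or $E_7$.

Let $i$ be thick. We show that it is of one of the four kinds. We may assume that $\lambda_i$ is a fundamental weight $\omega_k$. The numbering is that of \cite{Bo}, and the widths $(\omega_k+\omega_k^*)(\omega_p^\vee)$ can be read from the tables there.

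\medskip

a) {\it Case $\mathfrak g_i=\mathfrak{sl}_r$.} Modulo scalars, the conjugates of $\omega_p^\vee$ are the characteristic functions of the subsets of $\{1,\ldots,r\}$ with $p$ elements. Their width on $\bigwedge^k\CC^r$ is $\min(k,r-k,p,r-p)$. Since $i$ is thick, we have $2\leq k\leq r-2$, and some $p$ with $2\leq p\leq r-2$ appears. As $\M=-\M$, so does $r-p$.

If $3\leq k\leq r-3$, then $p=2$ appears by (\ref{sum}), and the roots $\varepsilon_j-\varepsilon_{k+j}$, $j=1,2,3$, form a triangle. So, after reversing the diagram if necessary, $k=2$. Lemma \ref{five} applies to the first three simple roots, and shows that $\lambda+\alpha_1$ or $\lambda+\alpha_3$ is small. For $r=4$ this is kind 4, with $V$ the standard module or its dual.

For $r\geq5$, we may take $3\leq p\leq r-2$. The weight $\lambda+\alpha_3$ restricts to $\varepsilon_1+\varepsilon_2+\varepsilon_3-\varepsilon_4$. This takes the value $3$ on a subset containing $1,2,3$ but not $4$, and a value at most $0$ on a subset containing $4$ but neither $1$ nor $2$. So $\lambda+\alpha_3$ is not small. Hence $\lambda+\alpha_1$ is small, and $i$ is of kind 4.

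\medskip

b) {\it Types $B_r$, $r\geq2$, and $C_r$, $r\geq3$.} In type $B_r$ we have $p=1$. The spin module has width $1$, so $k<r$ and $i$ is of kind 2. In type $C_r$ we have $p=r$. The width is $k$, so $k=2$ and $i$ is of kind 3.

\medskip

c) {\it Type $D_4$.} If $k=2$, one orbit does not occur, by Corollary \ref{D4} i). By triality we may take it to be $\Omega_0$, and $i$ is of kind 3. Otherwise we may assume $k=1$. Then $\Omega_0$ occurs because $i$ is thick. By Corollary \ref{D4} ii) it is the only orbit which occurs, and $i$ is of kind 2.

\medskip

d) {\it Type $D_r$, $r\geq5$.} Here $p\in\{1,r-1,r\}$. If only $p=1$ appears, the half-spin modules have width $1$, so $k\leq r-2$ and $i$ is of kind 2. Suppose that $p=r-1$ or $p=r$ appears. For the subsystem $D_4$ on the first four coordinates, both $\Omega_+$ and $\Omega_-$ then occur. Corollary \ref{D4} ii) excludes $k=r-1$ and $k=r$. For $k\leq r-2$, the width of $\omega_p^\vee$ is $k$, so $k\leq2$. If $p=1$ also appeared, all three orbits would occur, contradicting part ii) of the corollary for $k=1$ and part i) for $k=2$. So $p=1$ does not appear. As $i$ is thick, $k=2$, and $i$ is of kind 3.

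\medskip

e) {\it Types $E_6$ and $E_7$.} The widths of a minuscule coweight on the fundamental modules are $2,2,3,4,3,2$ for $E_6$, and $2,3,4,6,5,4,3$ for $E_7$. So $U_i$ is the adjoint module, or a module of dimension $27$ of $E_6$. On the subdiagram $D_4$, the minuscule modules of dimensions $27$ and $56$ contain all three modules of dimension $8$. Hence all three orbits occur, for this subsystem and for its conjugates under the Weyl group. For a suitable conjugate, $\lambda$ restricts to a root if $U_i$ is adjoint, and to a minuscule weight otherwise. This contradicts Corollary \ref{D4}, so these types do not arise.

\medskip

We show next that a thick vertex $i$ is isolated. If $i$ is joined to $j$, then $w_i(\mu)=w_j(\mu)=1$ for some $\mu\in\M$, by (\ref{sum}). In kinds 1, 2 and 3, every nonzero $\mu_i$ has width $2$ on $U_i$. So $i$ is of kind 4, with $\lambda_i=\varepsilon_1+\varepsilon_2$. By (\ref{theta}), $\langle\lambda,\theta_j^\vee\rangle=1$. The roots
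$$\varepsilon_1-\varepsilon_3,\qquad\varepsilon_2-\varepsilon_4,\qquad\theta_j$$
then form a triangle. Indeed, the first two are nonzero on a common element of $\M$ because $i$ is thick, and each of the other two pairs is nonzero on a Weyl conjugate of $\mu$. This is impossible.

Finally, (\ref{theta}) gives $\langle\lambda,\theta_i^\vee\rangle=1$ for every thin $i$. Apply Lemma \ref{colour} to these roots $\theta_i$. If $i$ and $j$ are joined, $\theta_i$ and $\theta_j$ are both nonzero on some dominant element of $\M$, so exactly one of $i,j$ belongs to $\Lambda$. Hence $\Gamma$ is bipartite.
\cqfd

This completes the proofs of Theorems \ref{main} and \ref{list}.

\begin{ex}\label{sharp}{\rm
We construct a Hodge structure with no Kuga-Satake variety, which satisfies (b) without its cubic relation, and (c) with four factors.

Let $F$ be a quartic CM field, with embeddings $\sigma_1,\ov\sigma_1,\sigma_2,\ov\sigma_2$. Choose a Hermitian form on $V=F^5$ with signatures $(2,3)$ and $(1,4)$, and a very general point of the associated period domain. This makes $V$ a polarized Hodge structure of weight $1$ with an action of $F$, such that
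$$\dim V_{\sigma_1}^{1,0}=2,\qquad\dim V_{\sigma_2}^{1,0}=1.$$
Its Hodge group is a noncentral normal $\Q$-subgroup of the unitary group, and so contains the special unitary group. Let $N=F$, with $D$ acting on the four eigenspaces by $0,0,1,-1$. This is a polarizable Hodge structure, since $F$ is CM. Put
$$H={\textstyle\bigwedge^2_F}V\otimes_FN.$$
The eigenvalues of $D$ are $1,0,-1$ on $H_{\sigma_1}$, and $1,0$ on $H_{\sigma_2}$. So $H$ has weight $2$, with Hodge numbers $(8,24,8)$. It is simple, because its four eigenspaces are pairwise non-isomorphic irreducible modules of $\mathfrak{sl}_5\times\mathfrak{sl}_5$, permuted transitively by $\Aut(\CC)$.

Take $U=H_{\sigma_2}$. The only vertex of $\Gamma$ is thick, because of the signature at $\sigma_1$, and it is not of kind 1, 2 or 3. It is not of kind 4 either, since $D$ has the eigenvalue $2$ on $\Sym^2V_{\sigma_2}\otimes N_{\sigma_2}$. By Theorem \ref{list}, $H$ has no Kuga-Satake variety.

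Now let $M'=\Hom_F(V,F)$ and $M''=V\otimes_FN$, with polarizations for which adjunction induces complex conjugation on $F$. Then $H\subset\Hom_F(M',M'')$, and formula (\ref{double}) embeds $H$ in the self-adjoint $F$-linear endomorphisms of $M=M'\oplus M''$. We claim that
$$\rho(H^{2,0})\,\rho(H^{2,0})=0.$$
On $M_{\sigma_1}$ and $M_{\ov\sigma_1}$, this holds because $D$ has width $1$. For the other two eigenspaces, note that $H^{2,0}_{\ov\sigma_2}=0$. So on $M_{\sigma_2}$, the space $\rho(H^{2,0})$ maps $M'$ to $M''$ and kills $M''$, while on $M_{\ov\sigma_2}$ it maps $M''$ to $M'$ and kills $M'$. This proves the claim, which is (b) without the cubic relation.

Consider finally the morphism of Hodge structures
$$H^{\otimes4}\to\Q,\qquad x_1\otimes\cdots\otimes x_4\mapsto\tr\big(\rho(x_1)\cdots\rho(x_4)\big).$$
By the claim, it kills $\mathcal R_2$ in any two adjacent positions. It also kills $\mathcal R_3\otimes H$ and $H\otimes\mathcal R_3$, because any morphism $H^{\otimes3}\to H^\vee$ kills $H^{2,0}\otimes H^{1,1}\otimes H^{2,0}$ for reasons of type. So it factors through $\Cl(H)$. For $0\neq\eta\in H^{2,0}$ and $a=\rho(\eta)$, its value on $\eta\,\ov\eta\,\eta\,\ov\eta$ is $\tr((aa^*)^2)>0$. Thus $\eta\,\ov\eta\,\eta\,\ov\eta\neq0$ in $\Cl_4$.}
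\end{ex}

\begin{rema}{\rm
The Hodge structure of Example \ref{sharp} lies in the tensor category generated by abelian varieties, since $N$ is of CM type. So membership in this category does not imply (a).

The condition on $\Gamma$ in Theorem \ref{list} is not automatic either. Take a quaternion algebra over a totally real cubic field, split at exactly two real places, and a very general point of the symmetric domain of its group of elements of norm $1$. The irreducible rational representation whose complexification contains $\CC^2\otimes\CC^2\otimes\CC^2$ is a polarizable Hodge structure of weight $2$. Its graph is a cycle with three thin vertices, so it has no Kuga-Satake variety.}
\end{rema}

\end{document}
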